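\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\esp}{\sigma_p(\Delta\mid_{H^p})}
\newcommand{\ao}{\alpha_\Omega^o}
\newcommand{\bo}{\beta_\Omega^o}
\newcommand{\ai}{\alpha_\Omega^i}
\newcommand{\bi}{\beta_\Omega^i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
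\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Frequencies of parabolic Koenigs domains]{A short proof of the frequency
criteria for parabolic Koenigs domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h$ be the Koenigs function of a parabolic semigroup on $\D$.
G\'omez-Cabello and Gonz\'alez-Do\~na found integral conditions on the domain
$\Omega=h(\D)$ under which $e^{\lambda h}\in H^p$, so that $\lambda$ is an
eigenvalue of the generator of the induced semigroup of composition operators.
We deduce their criteria from the mean value inequality for one explicit
superharmonic function. The proof uses neither boundary values nor harmonic
measure. We also recover their containment relations for the point spectrum and
their necessary condition for convex domains, and we correct one degenerate case
of their statement.
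\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An analytic map $\varphi:\D\to\D$ induces a composition operator
$C_\varphi f=f\circ\varphi$, which is bounded on every Hardy space $H^p$,
$1\le p<\infty$. Here $H^p$ consists of the holomorphic functions on $\D$ with
\[
\|f\|_{H^p}^p=\sup_{0<r<1}\int_\T|f(r\zeta)|^p\,dm(\zeta)<\infty,
\]
where $m$ is normalized Lebesgue measure on $\T$. To find the eigenvalues of
$C_\varphi$, one has to decide which solutions of a functional equation satisfy
this growth condition.

\medskip

The question becomes geometric for a continuous non-elliptic semigroup
$(\varphi_t)_{t\ge0}$. Let $h$ be its Koenigs function and $\Delta$ the generator
of $(C_{\varphi_t})_{t\ge0}$ on $H^p$. By a theorem of Siskakis \cite{Sis},
\begin{equation}\label{siskakis}
\esp=\{\lambda\in\C:\ e^{\lambda h}\in H^p\}.
\end{equation}
This set depends only on $\Omega=h(\D)$, and its points are called the
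\emph{frequencies} of $\Omega$. Betsakos \cite{Bet} determined them for
hyperbolic semigroups. The completeness of the corresponding exponentials was
studied by Bracci, Gallardo-Guti\'errez and Yakubovich \cite{BGY}.

\medskip

For parabolic semigroups, G\'omez-Cabello and Gonz\'alez-Do\~na \cite{GG} placed
$\esp$ between two sectors; see also Kourou, Theodosiadis and Zarvalis
\cite{KTZ}. The main theorem of \cite{GG} is an integral criterion for the
directions that these inclusions leave undecided. It comes in two parts,
\cite[Theorems 3.10 and 3.13]{GG}, according to whether the outer opening of
$\Omega$ is positive or zero. The spectra of the operators themselves have since
been treated in great generality \cite{CG,GLM}, but we know of no proof of the
criterion other than the original one.

\medskip

That proof first places $e^{\lambda h}$ in the Smirnov class, in order to write
its norm in terms of harmonic measure on $\partial\Omega$. It then needs exact
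harmonic measures of sectors and strips, their asymptotics, a study of the
defining functions of $\Omega$, and a symmetrization. Our purpose is to replace
all of this with a single inequality on the circles $|z|=r$,
Lemma~\ref{key}. The first part of the criterion follows by applying it to a
power function, and the second by applying it to an exponential.

\medskip

Two ideas are borrowed. The use of a distribution function, and the choice of
sectors and strips as comparison domains, come from \cite{GG}, which follows
\cite{Bet} on the first point. The auxiliary function $2F/(F+R)$ in
Lemma~\ref{key} comes from a classical proof of Kolmogorov's weak type
inequality for conjugate functions (see \cite{Koo}). For the general link
between harmonic majorants and Hardy spaces, see Burkholder \cite{Bur}.

\medskip

Section~\ref{toolbox} contains the lemma. In Section~\ref{main} we prove the two
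parts of the criterion, Theorems~\ref{sector} and~\ref{strip}, whose proofs use
only Subsection~\ref{weak} and the definitions. The rest of that section recovers
the containment relations, the cases in which $\esp$ is completely determined,
and the converse for convex domains. One hypothesis in \cite[Theorem 3.10]{GG}
has to be read in the sense in which it is used there, since its literal form
admits a counterexample; see Remark~\ref{reading}.

\subsection{Preliminaries}

Throughout, $1\le p<\infty$ and $(\varphi_t)_{t\ge0}$ is a parabolic semigroup.
Its Koenigs function $h$ is univalent and satisfies $h\circ\varphi_t=h+t$. Thus
$\Omega+t\subseteq\Omega$ for $t\ge0$, and parabolicity means that no horizontal
strip contains $\Omega$ (see \cite{BCD}). As in \cite{GG}, we take $0\in\Omega$.

\medskip

A holomorphic function $f$ lies in $H^p$ exactly when $|f|^p$ has a harmonic
majorant in $\D$ \cite[Chapter 2]{Dur}. Hence $\lambda$ is a frequency exactly
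when $e^{p\Re(\lambda w)}$ has a harmonic majorant in $\Omega$. In particular,
any Riemann map of $\Omega$ may be used in \eqref{siskakis}, and we assume from
now on that $h(0)=0$. Also, reflecting $\Omega$ in the real axis conjugates its
frequencies.

\medskip

We write $S(\alpha,\beta)=\{re^{i\theta}: r>0,\ -\alpha<\theta<\beta\}$, and we
use the conventions $\inf\varnothing=+\infty$ and $1/\infty=0$. The symbol
$\int^\infty$ denotes an integral over $[t_0,\infty)$ for some $t_0\ge1$.

\section{Toolbox: a weak type estimate and positive harmonic functions}
\label{toolbox}

\subsection{The weak type estimate}\label{weak}

\begin{lemma}\label{key}
Let $G$ and $V$ be open sets containing $0$, and let $f:\D\to G$ be holomorphic
with $f(0)=0$. Let $F$ be holomorphic in $V$ and continuous on $\overline V$, with
$\Re F\ge0$. If $|F|\ge R>0$ on $G\cap\partial V$, then
\[
m\{\zeta\in\T:\ f(r\zeta)\notin V\}\le\frac{2|F(0)|}{R}\qquad(0<r<1).
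\]
\end{lemma}

\begin{proof}
The function
\[
u=\Re\frac{2F}{F+R}=1+\frac{|F|^2-R^2}{|F+R|^2}
\]
is harmonic in $V$, continuous and nonnegative on $\overline V$, and at least $1$
on $G\cap\partial V$. Put $s=\min\{u,1\}$ on $G\cap V$ and $s=1$ on
$G\setminus V$. Then $s$ is continuous on $G$. It is superharmonic on $G$, because
in $G\cap V$ it is a minimum of harmonic functions, and at every other point it
takes its largest value. So $s\circ f$ is superharmonic, and
\[
m\{\zeta:\ f(r\zeta)\notin V\}\le\int_\T s(f(r\zeta))\,dm(\zeta)\le s(0)
\le\frac{2|F(0)|}{R}.\qedhere
\]
\end{proof}

The case $R=+\infty$ is allowed, by passing to the limit. We shall use the lemma
to bound
\[
M_f(t)=\sup_{0<r<1}m\{\zeta\in\T:\ \Im f(r\zeta)\le-t\}.
\]
This is all that is needed, since for $a\ge0$ Fubini's theorem gives
\begin{equation}\label{layer}
\sup_{0<r<1}\int_\T e^{-a\Im f(r\zeta)}\,dm(\zeta)
\le e^{at_0}+a\int_{t_0}^\infty e^{at}M_f(t)\,dt.
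\end{equation}

\subsection{Positive harmonic functions}

Two classical facts will serve only for the necessary conditions. The first is
Harnack's inequality: if $U$ is positive and harmonic in $\Omega$, then
\begin{equation}\label{harnack}
|\nabla\log U(w)|\le\frac{2}{\dist(w,\partial\Omega)}.
\end{equation}
The second is that a nonnegative function, harmonic in a half-plane and
continuous on its closure, dominates the Poisson integral of its boundary values.
Transfer this to the sector $S(0,\gamma)$, $0<\gamma<\pi$, by the map
$z^{\pi/\gamma}$. If $U\ge0$ is harmonic near the closure of the sector, we get
\begin{equation}\label{poisson}
\int_0^\infty\frac{U(x^{\gamma/\pi})}{1+x^2}\,dx<\infty
\qquad\text{and}\qquad
U(z)\ge\frac12\inf_{x>0}U(x)\quad\text{for }0<\arg z\le\frac\gamma2.
\end{equation}

\section{Main results}\label{main}

Several statements use the hypothesis
\begin{equation}\label{H}\tag{H}
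\Omega\subseteq x_0+S(\alpha_0,\beta_0)\quad\text{for some }x_0\in\R
\text{ and }\alpha_0,\beta_0\ge0\text{ with }\alpha_0+\beta_0\le\pi.
\end{equation}
Since $0\in\Omega$, both angles then lie in $(0,\pi)$. We recall the angles
introduced in \cite[Definitions 3.1 and 3.2]{GG}.

\begin{definition}
Under \eqref{H}, the \emph{outer angles} of $\Omega$ are
\begin{align*}
\ao&=\inf\{\alpha\in(0,\pi):\ \Im(e^{i\alpha}w)\text{ is bounded below on }\Omega\},\\
\bo&=\inf\{\beta\in(0,\pi):\ \Im(e^{-i\beta}w)\text{ is bounded above on }\Omega\}.
\end{align*}
The \emph{inner angle} $\ai$ is the supremum of those $\alpha\in(0,\pi]$ such that
$x+S(\alpha,0)\subseteq\Omega$ for some $x\in\R$, or $0$ if there is no such
$\alpha$. The inner angle $\bi$ is defined likewise with $S(0,\beta)$.
\end{definition}

Clearly $\ai\le\ao\le\alpha_0$ and $\bi\le\bo\le\beta_0$. Set
\[
K(\alpha,\beta)=\Big\{re^{i\theta}:\ r\ge0,\
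\frac\pi2+\alpha\le\theta\le\frac{3\pi}2-\beta\Big\}.
\]
We start with the containment relations of \cite[Theorem 3.4]{GG}.

\begin{theorem}\label{containment}
Under \eqref{H}, the set $\esp$ is convex, contains $0$ and the interior of
$K(\ao,\bo)$, and is contained in $K(\ai,\bi)$.
\end{theorem}

\begin{proof}
Convexity holds because $|e^{\lambda h}|^p$ is a convex function of $\lambda$. An
interior point $\lambda$ of $K(\ao,\bo)$ is a positive combination of
$ie^{i\alpha}$ and $-ie^{-i\beta}$, for some $\alpha$ and $\beta$ in the sets
defining $\ao$ and $\bo$. So $e^{\lambda h}$ is bounded.

Now let $U$ be a harmonic majorant of $e^{p\Re(\lambda w)}$ in $\Omega$, and let
$\theta=0$ or $-\ai<\theta<\bi$. For every $N$, the domain $\Omega$ contains the
$N$-neighbourhood of a half-line with direction $e^{i\theta}$. For $\theta\ne0$
this follows from the definition of the inner angles. For $\theta=0$, note that
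$\Im\Omega$ is an unbounded interval, and that for each compact
$J\subset\Im\Omega$ some half-strip $(x,\infty)+iJ$ lies in $\Omega$. Along the
half-line, \eqref{harnack} gives
\[
p\Re(\lambda w)\le\log U(w)\le 2|w|/N+O(1).
\]
As $N$ is arbitrary, $\Re(\lambda e^{i\theta})\le0$. By continuity this holds for
all $\theta\in[-\ai,\bi]$, which says that $\lambda\in K(\ai,\bi)$.
\end{proof}

The remaining directions are studied through the following functions.

\begin{definition}
For $\sigma\in\R$, the \emph{defining function} of $e^{i\sigma}\Omega$ is
\[
\psi_\sigma(y)=\inf\{x\in\R:\ x+iy\in e^{i\sigma}\Omega\}\qquad(y\in\R).
\]
It is upper semicontinuous, and it equals $+\infty$ exactly outside the interval
$\dom\psi_\sigma=\Im(e^{i\sigma}\Omega)$. For $t\ge1$ we put
\[
L^-_\sigma(t)=\max\{t,\psi_\sigma(-t)\},\qquad
L^+_\nu(t)=\max\{t,\psi_{-\nu}(t)\}.
\]
\end{definition}

On their domains, $\psi_\sigma$ and $\psi_{-\nu}$ are the functions denoted by
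$\psi_{\Omega_\sigma}$ and $\psi_{\Omega_\nu}$ in \cite{GG}. The first part of the
criterion, \cite[Theorem 3.10]{GG}, is the following.

\begin{theorem}\label{sector}
Assume \eqref{H}.
\begin{enumerate}
\item[(i)] Let $\sigma\in[0,\ao]$ and $\lambda=|\lambda|e^{i(\frac\pi2+\sigma)}$.
Then $\lambda\in\esp$ if either
\begin{enumerate}
\item[(a)] $\dom\psi_\sigma$ is bounded below, or
\item[(b)] for some $\varepsilon>0$,
\[
\int^\infty e^{p|\lambda|t}
\Big(\frac{t}{L^-_\sigma(t)}\Big)^{\frac{\pi}{\sigma+\bo+\varepsilon}}dt<\infty.
\]
\end{enumerate}
\item[(ii)] Let $\nu\in[0,\bo]$ and $\lambda=|\lambda|e^{i(\frac{3\pi}2-\nu)}$.
Then $\lambda\in\esp$ if either
\begin{enumerate}
\item[(a)] $\dom\psi_{-\nu}$ is bounded above, or
\item[(b)] for some $\varepsilon>0$,
\[
\int^\infty e^{p|\lambda|t}
\Big(\frac{t}{L^+_\nu(t)}\Big)^{\frac{\pi}{\ao+\nu+\varepsilon}}dt<\infty.
\]
\end{enumerate}
\end{enumerate}
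\end{theorem}

\begin{remark}\label{reading}
In \cite{GG}, condition (i)(b) has a positive $\psi_\sigma(-t)$ in place of
$L^-_\sigma(t)$, so it implies ours. Condition (i)(a) is written there as
$\dom\psi_\sigma\ne\R$, and is used in the form given above. The two forms agree
whenever $\dom\psi_\sigma$ is unbounded above. Since $\Omega\supset[0,\infty)$,
they can differ only when $\sigma=0$ and $\Omega$ lies below a horizontal line. In
that case the condition $\dom\psi_0\neq\R$ is not sufficient, as
Example~\ref{example} shows. The same comments apply to (ii).
\end{remark}

\begin{proof}[Proof of Theorem \ref{sector}]
By reflection it suffices to prove (i). Put $G=e^{i\sigma}\Omega$,
$f=e^{i\sigma}h$ and $a=p|\lambda|$, so that $|e^{\lambda h}|^p=e^{-a\Im f}$.
Under (a) this function is bounded. If $\sigma+\bo=\pi$, then $\sigma=\alpha_0$
and (a) holds. So assume (b), with $\sigma+\bo<\pi$.

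By the definition of $\bo$, there are $\gamma\in(0,\pi)$ and $b>0$ such that
$\gamma<\sigma+\bo+\varepsilon$ and $\Im(e^{-i\gamma}z)<b$ on $G$. The set
\[
S=\{z:\ \Im z>-1,\ \Im(e^{-i\gamma}z)<b\}
\]
contains $0$, and it is a sector $v+S(0,\gamma)$ with $\Im v=-1$. For $t\ge1$ take
\[
V=tS,\qquad F(z)=\big(e^{-i\gamma/2}(z/t-v)\big)^{\pi/\gamma}.
\]
Then $\Re F\ge0$ on $\overline V$, and $|F(0)|=|v|^{\pi/\gamma}$. The set $G$ does
not meet the line $\Im(e^{-i\gamma}z)=bt$. Hence every $z\in G\cap\partial V$ has
$\Im z=-t$, and therefore $\Re z\ge\psi_\sigma(-t)$.

Write $L=L^-_\sigma(t)$. If $L>2|v|t$, then $L=\psi_\sigma(-t)$, and so
$|z/t-v|\ge L/(2t)$ on $G\cap\partial V$. Since $V\subset\{\Im z>-t\}$,
Lemma~\ref{key} gives
\[
M_f(t)\le2\,\big(2|v|\,t/L\big)^{\pi/\gamma}.
\]
This bound is trivial if $L\le2|v|t$, so it holds for all $t\geq 1$. As $t/L\le1$
and $\gamma<\sigma+\bo+\varepsilon$, condition (b) makes the right-hand side of
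\eqref{layer} finite. Thus $e^{\lambda h}\in H^p$.
\end{proof}

The second part of the criterion needs no assumption on the angles, not even
\eqref{H}. Let $\widetilde\psi(t)=\min\{\psi_0(t),\psi_0(-t)\}$.

\begin{theorem}\label{strip}
Let $\lambda=i|\lambda|$ (respectively, $\lambda=-i|\lambda|$). Then
$\lambda\in\esp$ if either
\begin{enumerate}
\item[(a)] $\dom\psi_0$ is bounded below (respectively, above), or
\item[(b)] $\displaystyle\int^\infty
\exp\Big(p|\lambda|t-\frac\pi2\,\frac{\widetilde\psi(t)}{t}\Big)\,dt<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By reflection, let $\lambda=i|\lambda|$, so that
$|e^{\lambda h}|^p=e^{-p|\lambda|\Im h}$. Under (a) this is bounded. For (b),
apply Lemma~\ref{key} with $G=\Omega$, $f=h$,
\[
V=\{z:\ |\Im z|<t\},\qquad F(z)=e^{\pi z/(2t)}.
\]
We have $\Re F\ge0$ on $\overline V$, $F(0)=1$, and $\Re z\ge\widetilde\psi(t)$ on
$\Omega\cap\partial V$. Hence $M_h(t)\le2e^{-\pi\widetilde\psi(t)/(2t)}$, and
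\eqref{layer} finishes the proof.
\end{proof}

If $\dom\psi_0$ is bounded above, then $\widetilde\psi(t)=\psi_0(-t)$ for large
$t$. If it is bounded below, then $\widetilde\psi(t)=\psi_0(t)$ for large $t$. So
Theorem~\ref{strip} covers all six cases of \cite[Theorem 3.13]{GG}.

\medskip

The next statement contains \cite[Corollaries 3.12 and 3.14]{GG}. For the former,
let $s$ be the larger of the two exponents that appear there.

\begin{corollary}\label{complete}
Assume \eqref{H} and one of the following conditions.
\begin{enumerate}
\item[(i)] For some $s>0$ and every $c>0$,
\[
\int^\infty e^{ct}L^-_{\ai}(t)^{-s}\,dt<\infty
\quad\text{and}\quad
\int^\infty e^{ct}L^+_{\bi}(t)^{-s}\,dt<\infty.
\]
\item[(ii)] The integral in Theorem~\ref{strip} converges for every $|\lambda|$.
\end{enumerate}
Then $\esp=K(\ai,\bi)$. In case \emph{(ii)}, this is the closed left half-plane.
\end{corollary}

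\begin{proof}
Let $0<q<s$ and $\delta=cq/s-a>0$. Since $x^{q/s}\le1+x$ for $x\ge0$,
\begin{equation}\label{young}
e^{at}(t/L)^q=t^qe^{-\delta t}\,(e^{ct}L^{-s})^{q/s}
\le t^qe^{-\delta t}\,(1+e^{ct}L^{-s}).
\end{equation}
Under (i), choose $\varepsilon$ so that the exponent $q$ in Theorem~\ref{sector}
is less than $s$, and then choose $c>p|\lambda|s/q$. By \eqref{young} with
$a=p|\lambda|$, both boundary rays of $K(\ai,\bi)$ lie in $\esp$. Under (ii), the
imaginary axis lies in $\esp$, so $\ai=\bi=0$ by Theorem~\ref{containment} and the
same conclusion holds.

By \eqref{H}, the set $\esp$ also contains the ray through $ie^{i\alpha_0}$, which
points into the open left half-plane. The convex hull of these three rays is
$K(\ai,\bi)$, and Theorem~\ref{containment} gives the result.
\end{proof}

We now justify the last claim of Remark~\ref{reading}.

\begin{example}\label{example}
Let
\[
\Omega=\bigcup_{n\ge1}\{x+iy:\ x>n!-2,\ -n!<y<1\}.
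\]
This parabolic Koenigs domain lies in $-2+S(\pi/4,\pi/4)$. It has $\ao=\pi/4$,
$\bo=0$ and $\dom\psi_0=(-\infty,1)\ne\R$. Moreover $\ai=0$, because $\Omega$
omits the points $(n+1)!-2-i\,n!$.

Join $w_n=(2-i/2)\,n!$ to $w_{n+1}$ by a horizontal segment followed by a vertical
one. This path has length at most $3(n+1)!$, and its distance to $\partial\Omega$
is at least $n!/2$. By \eqref{harnack}, every positive harmonic function $U$ in
$\Omega$ satisfies $\log U(w_n)=O(n^2)$. A majorant of $e^{-p|\lambda|\Im w}$
would have $\log U(w_n)\ge p|\lambda|\,n!/2$. So $i|\lambda|\notin\esp$ for every
$|\lambda|>0$.
\end{example}

\subsection{The convex case}

We finish with the necessary condition of \cite[Theorem 3.15]{GG}, which follows
from \eqref{poisson}.

\begin{theorem}\label{convex}
Let $\Omega$ be convex. Write $\alpha=\ai$, $\beta=\bi$, $\gamma=\alpha+\beta$,
and suppose that $0<\gamma<\pi$. Let $\lambda\in\esp\setminus\{0\}$.
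\begin{enumerate}
\item[(i)] If $\lambda=|\lambda|e^{i(\frac\pi2+\alpha)}$, then
$\int^\infty e^{p|\lambda|t}\,\psi_\alpha(-t)^{-\pi/\gamma}\,dt<\infty$.
\item[(ii)] If $\lambda=|\lambda|e^{i(\frac{3\pi}2-\beta)}$, then
$\int^\infty e^{p|\lambda|t}\,\psi_{-\beta}(t)^{-\pi/\gamma}\,dt<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By reflection it suffices to prove (i). Put $G=e^{i\alpha}\Omega$, $a=p|\lambda|$
and $L=L^-_\alpha$, and let $U$ be a harmonic majorant of $e^{-a\Im z}$ in $G$.
The directions of the half-lines contained in an open convex set form a closed
convex cone, and translation by this cone maps the set into itself. Hence
$z+\overline{S(0,\gamma)}\subset G$ for every $z\in G$, and in particular for
$z=0$.

For $t\ge1$ with $L(t)<\infty$, pick $z_t\in G$ with $\Im z_t=-t$ and
$\Re z_t<2L(t)$. Then $U\ge e^{at}$ on the half-line $z_t+(0,\infty)$. Let
$C=2+\cot(\gamma/2)$. Every real $x\ge CL(t)$ satisfies
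$0<\arg(x-z_t)\le\gamma/2$, so the second part of \eqref{poisson}, applied to
$U(z_t+\cdot)$, gives $2U(x)\ge e^{at}$. Consequently,
\[
2U(x)\ge a\int_{\{t\ge1:\ CL(t)\le x\}}e^{at}\,dt\qquad(x>0).
\]
Insert this in the first part of \eqref{poisson}. By Fubini's theorem and the
bound $\int_X^\infty(1+x^2)^{-1}dx\ge1/(2X)$ for $X\ge1$, we obtain
\begin{equation}\label{necessary}
\int_1^\infty e^{at}L(t)^{-\pi/\gamma}\,dt<\infty.
\end{equation}
Finally, $\{t\ge1:\psi_\alpha(-t)\le t\}$ is an interval because $G$ is convex,
and \eqref{necessary} forces it to be bounded. So $L(t)=\psi_\alpha(-t)$ for large
$t$.
\end{proof}

\begin{remark}
For a convex domain satisfying \eqref{H}, the inner and outer angles coincide,
since the recession cone of a closed convex set is the polar of its barrier cone
\cite[Corollary 14.2.1]{Roc}. In the setting of Theorem~\ref{convex}, let $\rho$
be the supremum of those $|\lambda|$ for which \eqref{necessary} holds. Use
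\eqref{young} with $s=\pi/\gamma$ and $q$ close to $s$. Then Theorem~\ref{sector}
shows that $|\lambda|e^{i(\frac\pi2+\alpha)}$ is a frequency when
$|\lambda|<\rho$, while \eqref{necessary} shows that it is not when
$|\lambda|>\rho$. The other ray is symmetric. This recovers the description of
$\esp$ up to two points given in \cite[Remark 3.16]{GG}.
\end{remark}

\end{document}
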